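\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{teo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{os}[lem]{Remark}
\newtheorem{defi}[lem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Rp}{\operatorname{Re}}

\begin{document}

\title{Sharp kernel bounds and the failure of the Kato square root property}
\author{Claude}
\date{Autonomous unpublished manuscript}
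\maketitle

\begin{abstract}
\noindent
For every $\beta>2$ we construct a compact geodesic doubling space whose heat kernel satisfies two-sided sub-Gaussian estimates with exponent $\beta$, and on which the Kato square root property fails for
\[
L_A=-\operatorname{div}(A\nabla)
\]
with a generic continuous accretive coefficient $A$. For real coefficients, the square root is not a Lipschitz function of $A$. The space-time scaling $r^\beta$ can be replaced by one which differs from the Gaussian scaling $r^2$ by a factor diverging as slowly as we please.
\end{abstract}

\section{Introduction}
This paper deals with the operators $L_A=-\operatorname{div}(A\nabla)$ defined by the forms
\[
\fa(u,v)=\int_X A\,d\Gamma(u,v),\qquad u,v\in\F .
\]
Here $(X,d,\mu)$ is a doubling metric measure space and $(\E,\F)$ is a strongly local regular Dirichlet form in $L^2(X,\mu)$ with energy measure $\Gamma$. The coefficient $A:X\to\C$ is \emph{accretive}, that is, Borel and bounded with $\inf\Rp A>0$. We ask how much of the Euclidean theory of $L_A$ follows from the sharp estimates
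\begin{equation}\label{HK}
\frac{\exp\big(-C\,\Phi(Cd(z,w),t)\big)}{C\,V(z,\rho)^{\frac12}V(w,\rho)^{\frac12}}
\le p(t,z,w)\le
\frac{C\exp\big(-\Phi(d(z,w)/C,t)\big)}{V(z,\rho)^{\frac12}V(w,\rho)^{\frac12}}
\end{equation}
for the heat kernel of $\E$. In this formula $V(z,r)=\mu(B(z,r))$, the increasing function $\Psi$ is the space-time scaling, and
\[
\rho=\Psi^{-1}(t),\qquad \Phi(r,t)=\sup_{s>0}\Big(\frac rs-\frac t{\Psi(s)}\Big),
\]
see \cite{GT}. For $\Psi(r)=r^\beta$ the function $\Phi$ is a multiple of $(r^\beta/t)^{1/(\beta-1)}$. The estimates are called Gaussian if $\beta=2$ and sub-Gaussian if $\beta>2$.

\medskip
Neither degeneracy nor lack of symmetry rules out such estimates. Negro and Spina \cite{NS1,NS2} proved them, with $\Psi(r)=r^2$, for the singular operators $\operatorname{Tr}(QD^2)+y^{-1}v\cdot\nabla$ in the half-space. These come from non-symmetric forms with a power weight $y^c$, $c>-1$. Uniqueness theorems and a Harnack inequality were deduced from the kernel bounds in \cite{MNS}. For those operators the domain of the generator is known explicitly. When the coefficients are rough it is not, and its place is taken by the square root property
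\begin{equation}\label{Kato}
D\big(L_A^{1/2}\big)=\F ,
\end{equation}
which identifies the initial data having maximal $L^2$-regularity. The companion of \eqref{Kato} for real coefficients, used for wave equations with time dependent coefficients \cite{Mc84}, is
\begin{equation}\label{Lip}
\big\|(1+L_A)^{1/2}-(1+L_1)^{1/2}\big\|_{\F\to L^2}\le C\|A-1\|_\infty .
\end{equation}

Both questions go back to Kato and Lions \cite{Kato,Lions}, and McIntosh \cite{Mc72,Mc84} showed that both have a negative answer for abstract forms. For differential operators in $\R^N$ the answer is positive. This was proved under Gaussian kernel bounds in \cite{HLM} and in general in \cite{AHLMT}. The square root property has since been obtained for $A_2$ weights \cite{CR}, on Lie groups \cite{BEM}, on rough domains \cite{BEH} and on classes of manifolds \cite{AMR,BR}. These proofs rely on coordinates or on invariant vector fields, whereas \eqref{HK} needs no such structure. It is therefore natural to ask whether \eqref{Kato} and \eqref{Lip}, like the Harnack inequality, are consequences of \eqref{HK}.

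\medskip
Theorems \ref{main1}, \ref{main2} and \ref{final} show that they are not. For every $\beta>2$ we construct a compact geodesic space with the following properties.
\begin{itemize}
\item[(a)] The kernel of $e^{-tL_A}$ satisfies \eqref{HK} with $\Psi(r)=r^\beta$ for every real accretive $A$. Its modulus satisfies the upper bound for every complex accretive $A$.
\item[(b)] For a generic continuous accretive $A$, in the sense of Baire, neither of the spaces $D(L_A^{1/2})$ and $\F$ contains the other.
\item[(c)] Estimate \eqref{Lip} fails along a generic real continuous direction.
\end{itemize}
The same holds for a scaling with $r^2/\omega(r)\le\Psi(r)\le r^2$, however slowly $\omega(r)$ diverges as $r\to0$. Property \eqref{Kato} remains true on these spaces for H\"older continuous $A$, so the failure is caused by the roughness of the coefficient. We know of no earlier counterexample in the presence of \eqref{HK}. The construction needs $\Psi(r)/r^2\to0$. We make no statement about the exactly Gaussian case, to which the operators of \cite{NS2} belong.

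\medskip
We outline the argument. The linearization of \eqref{Kato} at $A=1$ asks for the boundedness of a paraproduct, which is a triangular truncation with respect to scales. Triangular truncation is unbounded on matrices \cite{KP}, and this is the phenomenon behind the abstract counterexamples. Locality is the obstacle to using it. A function living at a large scale is nearly harmonic at small scales. Under \eqref{HK}, the harmonic functions on a ball, restricted to a smaller ball, lie close to a space of bounded dimension. Hence only a bounded number of large scales can act independently, and with full strength, on a given small ball.

We exploit the small errors in this approximation. First we run a very thin ladder through a given network. Its odd mode decays extremely fast, but it allows a harmonic function to copy an \emph{arbitrary} function on the network with a tiny amplitude. Almost all the energy of the harmonic function remains elsewhere. We then repeat the construction wherever that energy remains, until nearly all of it has been transferred to copies of the network. In this way any function can be moved to the largest scale without changing its interactions with the others, and by iteration any real symmetric matrix is realized. Each copy has mass but carries almost no current. This slows the diffusion down and is the reason for $\beta>2$.

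\medskip
Several tools are borrowed. The splitting of graphs comes from Laakso \cite{Laakso} and Cheeger and Kleiner \cite{CK}, and Barlow \cite{Barlow} combined Laakso's construction with trees to obtain prescribed exponents. The repetition resembles the assemblages of the theory of composites \cite{Milton}. The kernel bounds follow the approach to strongly recurrent spaces of \cite{BCK}, Davies' method in the form of \cite{MSC}, and the scheme for lower bounds in \cite[Section 7.8]{Ouhabaz}. Splines adapted to the coefficient were used for Kato's problem on the line in \cite{AT}. Related square functions of harmonic approximations appear in \cite{Hyde}.

\medskip
The paper is organized as follows.

\medskip
Section \ref{sec towers} introduces the finite sequences of weighted graphs with which we work.

\medskip
Section \ref{sec para} is the core of the paper. It produces such sequences with uniformly bounded geometry and arbitrarily large paraproducts.

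\medskip
In Section \ref{sec space} we assemble them into a single space, and in Section \ref{sec kernel} we prove the kernel bounds.

\medskip
Section \ref{sec square} derives a square function estimate from \eqref{Kato} and treats H\"older coefficients.

\medskip
The main theorems are proved in Section \ref{sec main}. The Appendix contains two lemmas on sectorial operators.

\bigskip
\noindent\textbf{Notation.} We fix $\beta>2$ and an integer $\ell\ge8$ so large that
\[
\gamma:=\ell^{\beta-1}-\ell\ge2,
\]
and we set $r_n=\ell^{-n}$. Unless the context says otherwise, the letter $C$ denotes constants depending only on $\beta$, $\ell$ and, where it appears, the coefficient $A$. We write $f\simeq g$ if $f/C\le g\le Cf$. The norm and inner product of $L^2(X,\mu)$ are $\|\cdot\|$ and $(\cdot,\cdot)$, and $\E(u)=\E(u,u)$, $\Gamma(u)=\Gamma(u,u)$. A property is \emph{generic} if it holds outside a countable union of nowhere dense sets.

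\section{Towers of weighted graphs}\label{sec towers}
A \emph{graph of level $n$} is a finite connected graph $G=(\V,E)$ whose edges are oriented segments $e=[e^-,e^+]$ of length $r_n$, each with a density $\sigma(e)>0$. Its path metric is $d_n$, and $c(e)=\sigma(e)/r_n$ is the conductance of $e$. For functions on $\V$ we set
\[
\partial u(e)=u(e^+)-u(e^-),\qquad \E(u,v)=\sum_{e\in E}c(e)\,\partial u(e)\,\ov{\partial v(e)} .
\]

\begin{defi}\label{def step}
A \emph{step} turns a graph of level $n$ into a graph of level $n+1$ in two stages.
\begin{itemize}
\item[(a)] \emph{Refinement.} Each edge $e$ is cut into $\ell$ equal parts by new vertices $e[1],\dots,e[\ell-1]$. A pendant edge, whose tip is also a new vertex, is attached at $e[1]$ and oriented away from it. For a number $\kappa=\kappa(e)\in[1,2]$, the second part receives the density $\kappa\sigma(e)$, the other parts $\sigma(e)$, and the pendant edge $(\gamma+1-\kappa)\sigma(e)$.
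\item[(b)] \emph{Splitting.} We choose a set $S$ of vertices of the refined graph. It must contain no vertex of degree one, and each vertex outside $S$ with a neighbour in $S$ must be new or have degree one. Each $x\in S$ is replaced by two vertices $x_+,x_-$, and we put $x_\pm=x$ for $x\notin S$. Each edge $e=[x,y]$ meeting $S$ is replaced by the edges $[x_+,y_+]$ and $[x_-,y_-]$, with densities $\frac12(1\pm\tau(e))\sigma(e)$, where $|\tau(e)|\le\frac12$.
\end{itemize}
The step is \emph{standard} if $\kappa\equiv1$ and $S=\emptyset$.
\end{defi}

The edges obtained from $e$ are its \emph{children}, and the vertices $x_\pm$ \emph{lie over} $x$. After several steps we speak of descendants, and we use ``lie over'' transitively. The projection $\pi$ onto the previous graph identifies the two copies of each split edge and collapses the new pendant edges.

A function on the split graph can be written uniquely as $u(x_\pm)=s(x)\pm\xi(x)$, with $\xi$ supported in $S$. We call $s$ and $\xi$ its even and odd parts. The energy of $u$ on the two copies of $e$ is
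\begin{equation}\label{even odd}
c(e)\Big(|\partial s|^2+|\partial\xi|^2+2\tau\Rp\big(\partial s\,\ov{\partial\xi}\big)\Big)(e)\ \ge\ \big(1-\tau(e)^2\big)c(e)|\partial s(e)|^2 .
\end{equation}

\begin{lem}\label{lem step}
In each step the children $e'$ of an edge $e$ satisfy
\begin{equation}\label{children}
\sum_{e'}c(e')=\ell^\beta c(e),\qquad c(e')\ge2c(e).
\end{equation}
Moreover $d_n(\pi z,\pi w)\le d_{n+1}(z,w)\le d_n(\pi z,\pi w)+Cr_n$.
\end{lem}
\begin{proof}
The densities of the children add up to $(\ell+\gamma)\sigma(e)=\ell^{\beta-1}\sigma(e)$, and each is at least $\sigma(e)/4$. Since $\ell\ge8$, this gives \eqref{children}. The map $\pi$ does not increase lengths. The vertices $x_+$ span a copy of the refined graph, and so do the vertices $x_-$. Every point is within distance $2r_n$ of the tip of a new pendant edge, and these tips belong to both copies. This gives the last inequality.
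\end{proof}

A \emph{tower} of depth $N$ is a sequence of graphs $G_n=(\V_n,E_n)$, $0\le n\le N$, obtained by successive steps from $G_0=[0,1]$ with $\sigma=1$. The points $0$ and $1$ are its \emph{terminals}. A function on the tower is a function $u$ on $\V_N$. Its averages $\av u_n$ are the functions on $\V_n$ defined by
\begin{equation}\label{averages}
\av u_N=u,\qquad \av u_n(x)=\tfrac12\big(\av u_{n+1}(x_+)+\av u_{n+1}(x_-)\big).
\end{equation}
For $e\in E_n$, we write $\E_e(u)$ for the part of $\E(u)$ carried by the descendants of $e$ in $E_N$. If the terminals are never split, the \emph{potential} of the tower is the function $h$ of least energy with $h(0)=0$ and $h(1)=1$.

\begin{defi}\label{def regular}
Let $0\le\eta\le1$. A tower is \emph{$\eta$-regular} if the following conditions hold.
\begin{itemize}
\item[(R1)] In no step does a terminal belong to $S$ or have a neighbour in $S$, and $\E(h)=1$.
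\item[(R2)] For every $n$ and $e\in E_n$ we have $c(e)|\partial\av u_n(e)|^2\le\exp(\eta)\,\E_e(u)$ for all $u$. Moreover there is a function $0\le\chi_e\le1$, equal to $0$ over $e^-$ and to $1$ over $e^+$, with $\E_e(\chi_e)\le c(e)$.
\item[(R3)] Let $x\in\V_N$. For each step which splits a vertex over which $x$ lies, take the largest value of $|\tau|$ on the edges at that vertex. The sum of these numbers is at most $\eta$.
\end{itemize}
\end{defi}

Condition (R2) is trivial for $n=N$, and for $n=0$ it follows from (R1). Hence the standard step gives a $0$-regular tower of depth one. So does the \emph{diamond step}, defined by $\kappa=1$, $S=\{e[3]\}$ and $\tau=0$.

\begin{lem}\label{lem geometry}
In the graphs of a $1$-regular tower all degrees are at most $6$, and $c(e)\le Cc(e')$ whenever $e$ and $e'$ have a common vertex.
\end{lem}
\begin{proof}
Both statements hold at a vertex at the end of the step which creates it. Later refinements change neither its degree nor the densities of its edges. Splitting it keeps the degree and multiplies the ratios of the densities by at most $\frac{1+\delta}{1-\delta}\le\exp(3\delta)$, where $\delta$ is the largest value of $|\tau|$ on its edges. By (R3) the product of these factors is bounded. The only other possible change turns a vertex of degree one into a vertex of degree two, with ratio at most $3$.
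\end{proof}

We set $\NN_n=\{u:\av u_n=0\}$. We denote by $H_nu$ the function of least energy in $u+\NN_n$, and put $D_n=H_{n+1}-H_n$.

To \emph{insert} a tower $\mathsf Y$ in an edge $e$ of the last graph of a tower means to continue by performing the steps of $\mathsf Y$ inside $e$. The conductances of $\mathsf Y$ are then multiplied by $c(e)$. Towers may be inserted in several edges at once, and standard steps are used wherever nothing else is prescribed.

\begin{lem}\label{lem insertion}
Insert $\eta$-regular towers in an $\eta$-regular tower of depth $N$.
\begin{itemize}
\item[(i)] The resulting tower is $\eta$-regular.
\item[(ii)] A function $f$ on $\V_N$ has a unique extension $\tilde f$ of least energy. In the edge $e$ it equals $f(e^-)$ plus $\partial f(e)$ times the potential of the inserted tower. Moreover $\E(\tilde f,v)=\E(f,v|_{\V_N})$ for all $v$.
\item[(iii)] If $n\le N$, then $H_nu$ is the extension in (ii) of $H_n(u|_{\V_N})$. If $n\ge N$, then $H_n$ acts in each inserted tower as the operator $H_{n-N}$ of that tower.
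\end{itemize}
\end{lem}
\begin{proof}
By (R1) the vertices of $\V_N$ are no longer split, and they separate the inserted towers from each other. In each of these the potential has energy $c(e)$ and is orthogonal to the functions vanishing at $e^\pm$. This proves (ii), (iii) and (R1). It also proves (R2) for $n\le N$, if we extend $\chi_e$ as in (ii). For $n\ge N$, (R2) is inherited from the inserted towers. Finally, the splittings counted in (R3) for a given vertex belong either all to the first tower or all to one inserted tower.
\end{proof}

Note that $\eta$ does not grow under insertion, however many times this is repeated.

\section{Towers with large paraproducts}\label{sec para}
A \emph{multiplier} on a tower is a function $a:E_N\to[-1,1]$. With it we associate the form and the paraproduct
\[
\fs(u,v)=\sum_{e\in E_N}a(e)c(e)\,\partial u(e)\,\ov{\partial v(e)},\qquad
P(u,v)=\sum_{n=0}^{N-1}\fs(H_nu,D_nv).
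\]
When a tower is continued, edges inherit the value of $a$ from their ancestors unless we say otherwise. For $\sR\subset E_N$ we write $\E_\sR$ and $P_\sR$ for the two forms given by the multiplier $1_\sR$. All functions in the next two lemmas are real.

The first lemma makes the potential copy a prescribed function.

\begin{lem}\label{lem ladder}
Let $\eta<\eta'\le1$. Let $\mathsf T$ be an $\eta$-regular tower with a multiplier, and let $u_0\in\NN_0(\mathsf T)$ satisfy $\E(u_0)=1$. There is a sequence of $\eta'$-regular towers $\mathsf G$, each equipped with
\begin{itemize}
\item a partition of its last edges into two sets $\sB$ and $\sR$ such that $\theta:=\E_\sB(h)>0$, where $h$ is the potential of $\mathsf G$,
\item a multiplier vanishing on $\sR$,
\item a linear map $J:\NN_0(\mathsf T)\to\NN_0(\mathsf G)$ preserving $\E$,
\end{itemize}
such that along the sequence, for all $f,g\in\NN_0(\mathsf T)$,
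\begin{gather}
\E_\sB\big(\theta^{-1/2}h-Ju_0\big)\to0,\qquad \E_\sR(Jf)\to0,\qquad \fs(Jf,Jg)\to\fs(f,g),\label{ladder1}\\
P(Jf,Jg)\to P(f,g),\qquad P_\sR(Jf,Jg)\to0.\label{ladder2}
\end{gather}
\end{lem}
\begin{proof}
The tower $\mathsf G$ depends on a large integer $k$ and on a small $\eps>0$. Let $N$ be the depth of $\mathsf T$.

\smallskip
\emph{Step 1. A tree carrying little energy.} Perform a standard step on $[0,1]$ and insert $\mathsf T$ in the pendant edge. Let $K$ be the resulting copy of the last graph of $\mathsf T$. It is attached to the rest of the graph only at the point $o=1/\ell$. Next perform $k$ diamond steps in all edges descending from $K$. Choose a spanning tree of $K$ and replace each of its edges by a shortest path of descendants joining the endpoints. Finally perform one standard step. Call the last graph $G'$, and let $\Sigma\subset G'$ be the subdivided tree. It contains every vertex of $K$. The tower built so far is $\eta$-regular by Lemma \ref{lem insertion}.

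Let $S$ be the set of vertices of $\Sigma$ whose degree in $G'$ is larger than one. Since $\Sigma$ is a union of edges of the previous level, $S$ is allowed in Definition \ref{def step}(b). For the same reason, every edge with both ends in $S$ belongs to $\Sigma$.

We regard $f\in\NN_0(\mathsf T)$ as a function on $K$. We extend it by zero off $K$, and then to $G'$ as in Lemma \ref{lem insertion}(ii). We claim that
\begin{equation}\label{thin}
\sum_{e\text{ meets }S}c(e)|\partial f(e)|^2\le C\,(1-1/\ell)^k\,\E(f).
\end{equation}
Fix an edge $\hat e$ of $K$. On its descendants the slope of $f$ is either zero or equal to the slope on $\hat e$. In a diamond step a shortest path carries the fraction $1-1/\ell$ of the energy. So the descendants of $\hat e$ in $\Sigma$ carry at most the fraction $(1-1/\ell)^k$. Any other descendant meeting $S$ is adjacent to one of these, or contains an endpoint of $\hat e$. Those of the first kind are controlled by Lemma \ref{lem geometry}. Those of the second kind carry the fraction $\ell^{-k-1}$ each. This proves \eqref{thin}.

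\smallskip
\emph{Step 2. The odd mode.} Let $g_0$ be the function supported in $S$ such that $\E(g_0,\varphi)=\varphi(o)$ for all $\varphi$ supported in $S$. Since $S$ is connected, $g_0>0$ on $S$ by the maximum principle. We claim that
\begin{equation}\label{nonzero}
\partial g_0(e)\ne0\quad\text{for every edge $e$ of }\Sigma .
\end{equation}
Let $x$ be the end of $e$ closer to $o$ in $\Sigma$ and let $y$ be the other one. Then $x\in S$, so the claim is clear if $y\notin S$. If $y\in S$, let $S_y$ be the set of vertices of $S$ which $e$ separates from $o$ in $\Sigma$. Taking $\varphi=1_{S_y}$ we obtain
\[
c(e)\big(g_0(x)-g_0(y)\big)=\sum c(e')\,g_0(x'),
\]
where the sum runs over the edges $e'$ joining some $x'\in S_y$ to a vertex outside $S$. A vertex of $S_y$ farthest from $o$ in $\Sigma$ has degree at least two and only one neighbour in $S$. Hence the sum is not empty, and \eqref{nonzero} follows.

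\smallskip
\emph{Step 3. Choice of $\tau$.} By Lemma \ref{lem insertion}(ii), $\E(u_0,\varphi)$ is a linear combination of differences of values of $\varphi$ at vertices of $K$. Hence there are real numbers $j(e)$ such that
\[
\E(u_0,\varphi)=\sum_{e\in\Sigma}j(e)\,\partial\varphi(e)\quad\text{for every function $\varphi$ on }G'.
\]
Let $e_0$ be the edge of $G'$ which is contained in $[0,1]$ and has $e_0^+=o$. We define
\[
\hat\tau(e_0)=-1,\qquad \hat\tau(e)=-\frac{j(e)}{c(e)\,\partial g_0(e)}\quad(e\in\Sigma),\qquad \hat\tau=0\ \text{ elsewhere},
\]
and $\mathfrak t(u,v)=\sum_e\hat\tau(e)c(e)\partial u(e)\partial v(e)$. We now modify the last step by splitting $G'$ along $S$ with $\tau=\eps\hat\tau$. Call this tower $\mathsf Z$.

Let $s$ and $\xi$ be the even and odd parts of the potential of $\mathsf Z$. By \eqref{even odd},
\begin{align*}
\E(s,\varphi)&=-\eps\,\mathfrak t(\xi,\varphi)&&\text{if }\varphi(0)=\varphi(1)=0,\\
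\E(\xi,\varphi)&=-\eps\,\mathfrak t(s,\varphi)&&\text{if $\varphi$ is supported in }S .
\end{align*}
The solution of this finite linear system is analytic in $\eps$ near $0$. For $\eps=0$ we have $\xi=0$ and $s=s_0$, where $s_0(x)=x$ on $[0,1]$ and $\partial s_0=0$ on all other edges. If $\varphi$ is supported in $S$, then $\mathfrak t(s_0,\varphi)=-\varphi(o)$. Therefore
\[
\xi=\eps g_0+O(\eps^2),\qquad s=s_0+\eps^2s_2+O(\eps^3),\qquad \E(s_2,\varphi)=-\mathfrak t(g_0,\varphi).
\]
Let $K'$ be the part of $G'$ descending from $K$. If $\varphi$ is supported in $K'\setminus\{o\}$, the choice of $\hat\tau$ gives $-\mathfrak t(g_0,\varphi)=\E(u_0,\varphi)$. Taking $\varphi=s_2-s_2(o)-u_0$ on $K'$ and $\varphi=0$ elsewhere, we get $\E(\varphi)=0$. Thus
\begin{equation}\label{copy}
\partial s=\eps^2\,\partial u_0+O(\eps^3)\quad\text{on the edges of }K'.
\end{equation}

\smallskip
\emph{Step 4. Normalization.} Let $\delta=\eps\max|\hat\tau|$. The averages of a function at all levels but the last are those of its even part. Hence, by \eqref{even odd}, $\mathsf Z$ satisfies (R2) with $\exp(\eta)/(1-\delta^2)$ in place of $\exp(\eta)$, the functions $\chi_e$ being lifted as even functions. It satisfies (R3) with $\eta+\delta$. Its potential has energy $1/\kappa$ for some $\kappa\in[1,(1-\delta^2)^{-1}]$.

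We define $\mathsf G$ by refining $[0,1]$ with this value of $\kappa$ and inserting $\mathsf Z$ in the second edge. Each of the $\ell$ parts of $[0,1]$ then has effective conductance $\ell$, so $\E(h)=1$. It follows that $\mathsf G$ is $\eta'$-regular for small $\eps$.

Let $\sB$ consist of the edges of $K'$ which were not split, and let $\sR$ consist of all the other last edges of $\mathsf G$. The multiplier is inherited from $\mathsf T$ on $\sB$ and is zero on $\sR$. We define $Jf$ as the even function given by $f$, extended by zero outside $\mathsf Z$ and multiplied by the positive constant for which $\E(Jf)=\E(f)$.

\smallskip
\emph{Step 5. The limits.} We let first $\eps\to0$ and then $k\to\infty$. The last two limits in \eqref{ladder1} follow from \eqref{thin}. For large $k$ we have $\E_\sB(Ju_0)>0$. Then \eqref{copy} shows that $\theta>0$ for small $\eps$, and that
\[
\E_\sB\big(\theta^{-1/2}h-\E_\sB(Ju_0)^{-1/2}Ju_0\big)\to0\quad\text{as }\eps\to0 .
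\]
Together with \eqref{thin}, this gives the first limit.

For $\eps=0$ the even and odd parts decouple, and Lemma \ref{lem insertion}(iii) gives $H_nJf=JH_{n-2}f$. Here $H_if=0$ for $i\le0$ and $H_if=f$ for $i\ge N$. For fixed $k$ all the operators depend continuously on $\eps$. So, as $\eps\to0$, the numbers $P(Jf,Jg)$ and $P_\sR(Jf,Jg)$ tend to
\[
\sum_{n<N}\fs(JH_nf,JD_ng)\qquad\text{and}\qquad\sum_{n<N}\E_\sR(JH_nf,JD_ng).
\]
Since $N$ does not depend on $k$, \eqref{ladder2} follows from \eqref{thin}. A diagonal sequence has all the required properties, because $\NN_0(\mathsf T)$ has finite dimension.
\end{proof}

The fraction $\theta$ is extremely small. The next lemma makes up for this by repetition and moves $u_0$ to the largest scale.

\begin{lem}\label{lem promotion}
Let $\eta<\eta'\le1$ and $\eps>0$. Consider an $\eta$-regular tower with a multiplier and $\E$-orthonormal functions $u_0,\dots,u_m\in\NN_0$. There are an $\eta'$-regular tower with a multiplier and $\E$-orthonormal functions $u_0',\dots,u_m'\in\NN_0$ on it for which the following equalities hold up to errors smaller than $\eps$:
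\begin{align*}
\fs(u_i',u_j')&=\fs(u_i,u_j)\quad(i,j\ge0),& P(u_i',u_j')&=P(u_i,u_j)\quad(i,j\ge1),\\
P(u_0',u_j')&=\fs(u_0,u_j)\quad(j\ge1),& P(u_i',u_0')&=0\quad(i\ge0).
\end{align*}
\end{lem}
\begin{proof}
Let $\mathsf G$ be one of the towers of Lemma \ref{lem ladder}. Let $\mathsf Y_0$ be the single edge with multiplier $0$. Let $\mathsf Y_{k+1}$ be obtained by inserting $\mathsf Y_k$, with its multiplier, in every edge $e\in\sR$ of $\mathsf G$. All these towers are $\eta'$-regular by Lemma \ref{lem insertion}. Let $h_k$ be the potential of $\mathsf Y_k$, so that $h_{k+1}=\tilde h$.

For $f\in\NN_0(\mathsf G)$ we define $W_kf\in\NN_0(\mathsf Y_k)$ by
\[
W_0f=0,\qquad W_{k+1}f=\theta^{1/2}\tilde f+\sum_{e\in\sR}\partial h(e)\,(W_kf)^{e},
\]
where $v^e$ is the copy of $v$ in $e$, extended by zero. Thus in an edge $e\in\sR$ we have, up to additive constants,
\begin{equation}\label{in e}
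h_{k+1}=\partial h(e)\,h_k,\qquad W_{k+1}f=\theta^{1/2}\partial f(e)\,h_k+\partial h(e)\,W_kf .
\end{equation}
We set
\[
\hat h=\theta^{-1/2}h,\quad q(f)=\E_\sR(\hat h,f),\quad \alpha_k=\fs(h_k,h_k),\quad \lambda_k(f)=\fs(h_k,W_kf).
\]
Recall that $\E_\sR(h)=1-\theta$ and $\E(h_k,W_kf)=0$. We sum over $e\in\sR$ with the weights $c(e)$, using \eqref{in e}, and add the contribution of $\sB$. This gives
\begin{align*}
\E(W_{k+1}f,W_{k+1}g)&=\theta\,\E(f,g)+(1-\theta)\,\E(W_kf,W_kg),\\
\alpha_{k+1}&=\theta\,\fs(\hat h,\hat h)+(1-\theta)\,\alpha_k,\\
\lambda_{k+1}(f)&=\theta\big[\fs(\hat h,f)+\alpha_kq(f)\big]+(1-\theta)\,\lambda_k(f),\\
\fs(W_{k+1}f,W_{k+1}g)&=\theta\big[\fs(f,g)+\alpha_k\E_\sR(f,g)+q(f)\lambda_k(g)+q(g)\lambda_k(f)\big]\\
&\quad+(1-\theta)\,\fs(W_kf,W_kg),\\
P(W_{k+1}f,W_{k+1}g)&=\theta\big[P(f,g)+\alpha_kP_\sR(f,g)+q(f)\lambda_k(g)\big]\\
&\quad+(1-\theta)\,P(W_kf,W_kg).
\end{align*}
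Let us justify the last identity, using Lemma \ref{lem insertion}(iii). If $n$ does not exceed the depth of $\mathsf G$, then $H_nW_{k+1}f$ is the extension of $\theta^{1/2}H_nf$. So the levels of $\mathsf G$ contribute $\theta[P(f,g)+\alpha_kP_\sR(f,g)]$. At the later levels $D_nW_{k+1}g$ vanishes in the edges of $\sB$. In each $e\in\sR$ these levels contribute
\[
c(e)\,P\big(\theta^{1/2}\partial f(e)h_k+\partial h(e)W_kf,\ \partial h(e)W_kg\big).
\]
Finally $P(h_k,W_kg)=\lambda_k(g)$, because $H_nh_k=h_k$ for all $n$ and $H_0W_kg=0$.

The first recursion gives $\E(W_kf,W_kg)=(1-(1-\theta)^k)\E(f,g)$. The others have the form $x_{k+1}=\theta y_k+(1-\theta)x_k$, so $x_k$ converges to $\lim y_k$ whenever the latter exists. As $k\to\infty$ we find in turn
\begin{align*}
\alpha_k&\to\alpha:=\fs(\hat h,\hat h),\qquad \lambda_k(f)\to\lambda(f):=\fs(\hat h,f)+\alpha q(f),\\
\fs(W_kf,W_kg)&\to\fs(f,g)+\alpha\E_\sR(f,g)+q(f)\lambda(g)+q(g)\lambda(f),\\
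P(W_kf,W_kg)&\to P(f,g)+\alpha P_\sR(f,g)+q(f)\lambda(g).
\end{align*}
Now take $f=Ju_i$ and $g=Ju_j$ with $i,j\ge1$, and let $\mathsf G$ run through its sequence. Although $\hat h$ is very large on $\sR$, the identity $\E(h,f)=0$ and \eqref{ladder1} give
\[
q(f)=-\E_\sB(\hat h,f)\to-\E(u_0,u_i)=0 .
\]
By \eqref{ladder1} and \eqref{ladder2}, the four limits above therefore tend to $\fs(u_0,u_0)$, $\fs(u_0,u_i)$, $\fs(u_i,u_j)$ and $P(u_i,u_j)$.

It remains to replace $h_k$ by a function vanishing at the terminals. Perform a standard step on $[0,1]$ and choose on the resulting graph a function $\varphi$ with $\varphi(0)=\varphi(1)=0$ and $\E(\varphi)=1$. Insert $\mathsf Y_k$, with its multiplier, in every edge, and set
\[
u_0'=\tilde\varphi,\qquad u_i'=\big(1-(1-\theta)^k\big)^{-1/2}\sum_e\partial\varphi(e)\,(W_kJu_i)^e\quad(i\ge1).
\]
These functions are orthonormal. We have $P(u_i',u_0')=\fs(H_0u_i',u_0')=0$. Since $\sum_ec(e)|\partial\varphi(e)|^2=1$, the other quantities in the statement equal the corresponding ones for $h_k$ and $W_kJu_i$, up to the normalizing factor. It suffices to take $\mathsf G$ far enough in its sequence, and then $k$ large.
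\end{proof}

\begin{prop}\label{prop large}
For every $M\ge1$ there are a $1$-regular tower $\mathsf T_M$, a multiplier on it and a complex function $u\in\NN_0$ such that $\E(u)=1$ and $|P(u,u)|\ge M$.
\end{prop}
\begin{proof}
Let $(b_{jk})$ be a real symmetric $m\times m$ matrix of norm at most one. On a standard tower of large depth, choose $m$ normalized real functions in $\NN_0$ whose differences are supported on disjoint sets of edges. Let the multiplier take the eigenvalues of $(b_{jk})$ as its values on these sets. An orthogonal change of basis gives orthonormal functions $u_1,\dots,u_m$ with $\fs(u_j,u_k)=b_{jk}$.

We apply Lemma \ref{lem promotion} $m$ times, increasing $\eta$ by $1/m$ each time. The role of $u_0$ is played successively by $u_m,u_{m-1},\dots,u_1$. If $j\le k$, the values of $P(u_j,u_k)$ and $P(u_k,u_j)$ are set when $u_j$ plays this role, and are preserved afterwards. So at the end, up to arbitrarily small errors,
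\[
P(u_j,u_k)=b_{jk}\quad\text{for }j<k,\qquad P(u_j,u_k)=0\quad\text{for }j\ge k .
\]
Choose $b_{jk}=\frac1{2\pi}\int_{-\pi/2}^{\pi/2}\exp(i(j-k)x)\,dx$. This matrix has norm at most one by Parseval's identity, and $b_{j,j+n}=\sin(n\pi/2)/(n\pi)$. For $u=m^{-1/2}\sum_ki^ku_k$ the number $P(u,u)$ is as close as we wish to
\[
\frac1m\sum_{j<k}i^{\,j-k}b_{jk}=-\frac i\pi\sum_{n<m,\ n\text{ odd}}\frac{m-n}{mn},
\]
whose modulus diverges as $m\to\infty$.
\end{proof}

\section{The space $X$ and the form $\E$}\label{sec space}
Let $\mathcal I\subset\{0,1,2,\dots\}$ be a set containing arbitrarily long intervals. We define a continuous function $\Psi$ by $\Psi(r)=r^\beta$ for $r\ge1$ and, for $r_{n+1}\le r\le r_n$,
\[
\Psi(r)=\Psi(r_n)(r/r_n)^{\beta}\ \text{ if }n\in\mathcal I,\qquad \Psi(r)=\Psi(r_n)(r/r_n)^{2}\ \text{ if }n\notin\mathcal I .
\]
We write $t_n=\Psi(r_n)$. Let $N_M$ be the depth of $\mathsf T_M$. Choose $n_1<n_2<\cdots$ such that $n_M-1,\dots,n_M+N_M-1$ all belong to $\mathcal I$.

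We construct graphs $G_n=(\V_n,E_n)$, starting from $G_0=[0,1]$ with $\sigma=1$. If $n\notin\mathcal I$, we pass to $G_{n+1}$ by cutting each edge into $\ell$ parts of the same density. If $n\in\mathcal I$, we perform a standard step, with one exception. For each $M$, inside the pendant edge $e_M\in E_{n_M}$ attached at the point $o_M=r_{n_M}$ of $[0,1]$, we perform the steps of $\mathsf T_M$. Lemmas \ref{lem step} and \ref{lem geometry} hold for these graphs, with $t_n/t_{n+1}$ in place of $\ell^\beta$ in \eqref{children}.

Apart from the finitely many steps of $\mathsf T_M$ inside each $e_M$, the construction only adds pendant segments. It therefore defines a length space $X_0$. This is a countable union of segments, and it carries a length measure $ds$ and a density $\sigma$. Let $(X,d)$ be its completion. By Lemma \ref{lem step} there are projections $\pi_n:X\to G_n$ with
\begin{equation}\label{distance}
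d_n(\pi_nz,\pi_nw)\le d(z,w)\le d_n(\pi_nz,\pi_nw)+Cr_n .
\end{equation}
So $X$ is a complete and totally bounded length space, hence compact and geodesic.

For $e\in E_n$, the \emph{cell} $X(e)$ is the closure of the inverse image under $\pi_n$ of the interior of $e$. It has diameter at most $Cr_n$ and is the union of the cells of the children of $e$. Cells of level $n$ meet only in the finite set $\pi_n^{-1}(\V_n)$.

By \eqref{children}, the numbers $t_nc(e)$, $e\in E_n$, are additive over children. They define a probability measure without atoms on the set of infinite sequences of successive children. Each sequence determines a point of $X$, and each point comes from at most six sequences. The image measure $\mu$ therefore satisfies $\mu(X(e))=t_nc(e)$. Moreover
\begin{equation}\label{volume}
V(z,r)\simeq\Psi(r)\,c(e)\qquad\text{if }z\in X(e),\ e\in E_n,\ r_{n+1}\le r\le r_n .
\end{equation}
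Indeed, by \eqref{distance} and Lemma \ref{lem geometry}, the ball $B(z,r)$ is covered by a bounded number of cells of measure comparable to $\mu(X(e))$. It also contains the cell of a descendant of $e$ of level at most $n+C$. In particular $\mu$ is doubling.

Let $\F$ be the space of functions $u\in C(X)$ which are absolutely continuous on each segment of $X_0$ and satisfy $\E(u)<\infty$, where
\[
d\Gamma(u,v)=\sigma\,u'\,\ov{v'}\,ds,\qquad \E(u,v)=\int_{X_0}d\Gamma(u,v).
\]
Only finitely many points lie over each vertex. Hence the recursion \eqref{averages} defines $\av u_n(x)$ for $u\in C(X)$, as an average of $u$ over $\pi_n^{-1}(x)$.

For every $e\in E_n$ and $u\in\F$ we have
\begin{equation}\label{cell}
c(e)|\partial\av u_n(e)|^2\le3\,\Gamma(u)(X(e)).
\end{equation}
There is also a continuous function $\chi_e:X(e)\to[0,1]$, equal to $0$ over $e^-$ and to $1$ over $e^+$, whose energy is at most $c(e)$. For an edge of one of the towers, both facts follow from (R2). Here we identify a function on a tower with its extension which is affine on the last edges and constant on the parts attached later. Any other edge is a segment of $X_0$, and the rest of its cell hangs from single interior points. For such an edge \eqref{cell} is the Cauchy--Schwarz inequality, and $\chi_e$ is an affine function of $\pi_n$.

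For $f:\V_n\to\C$ we define $I_nf\in\F$ by $I_nf=f(e^-)+\partial f(e)\chi_e$ on $X(e)$. Then $\av{I_nf}_n=f$. Setting
\[
\MM_n(u)=\sum_{e\in E_n}c(e)\max_{X(e)}|u|^2,
\]
we have
\begin{equation}\label{interp}
\E\big(I_n\av u_n\big)\le4\MM_n(u),\qquad \int|u|^2\,d\Gamma(I_nf)\le\max_{E_n}|\partial f|^2\,\MM_n(u).
\end{equation}
As before, $\NN_n=\{u\in\F:\av u_n=0\}$.

\begin{prop}\label{prop Morrey}
Let $u\in\F$.
\begin{itemize}
\item[(i)] If $d(z,w)\le r\le1$, then
\[
|u(z)-u(w)|^2\le\frac{C\,\Psi(r)}{V(z,r)}\,\E(u),\qquad |u(z)|^2\le\frac C{V(z,r)}\big(\Psi(r)\E(u)+\|u\|^2\big).
\]
\item[(ii)] If $j\ge n$, then $\MM_n(u)\le C\,2^{n-j}\big(\E(u)+t_j^{-1}\|u\|^2\big)$.
\item[(iii)] If $u\in\NN_n$, then $t_n^{-1}\|u\|^2\le\MM_n(u)\le C\,\E(u)$.
\end{itemize}
\end{prop}
\begin{proof}
Let $z\in X(e)$ with $e\in E_n$, and let $x\in\V_n$ satisfy $d_n(x,\pi_nz)\le2r_n$. We show that
\begin{equation}\label{Morrey}
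c(e)\,|u(z)-\av u_n(x)|^2\le C\,\Gamma(u)\big(B(z,Cr_n)\big).
\end{equation}
Choose successive children $e^{(k)}\in E_k$, $k>n$, descending from $e$ and with $z\in X(e^{(k)})$. Let $x_k$ be an endpoint of $e^{(k)}$ and let $x_n=x$. By continuity $\av u_k(x_k)\to u(z)$. The number $\av u_k(x_k)$ is the mean of $\av u_{k+1}$ at the vertices $(x_k)_\pm$. By Lemma \ref{lem step}, each of these is joined to $x_{k+1}$ by at most $C$ edges of $G_{k+1}$. The cells of these edges lie in $B(z,Cr_n)$. Their conductances are at least $2^{k-n}c(e)/C$, by \eqref{children} and Lemma \ref{lem geometry}. Hence \eqref{cell} gives
\[
c(e)\,|\av u_{k+1}(x_{k+1})-\av u_k(x_k)|^2\le C\,2^{n-k}\,\Gamma(u)\big(B(z,Cr_n)\big),
\]
and \eqref{Morrey} follows by summation.

The first inequality in (i) follows from \eqref{volume} and \eqref{Morrey}, applied at $z$ and at $w$ with the same $x$. Estimate \eqref{Morrey} also bounds the oscillation of $u$ on $X(e)$. If $U_e$ is the $Cr_n$-neighbourhood of $X(e)$, we obtain
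\[
c(e)\max_{X(e)}|u|^2\le C\,\Gamma(u)(U_e)+2t_n^{-1}\int_{X(e)}|u|^2\,d\mu ,
\]
and the last term can be omitted when $u\in\NN_n$. This gives the second inequality in (i). The sets $U_e$ have bounded overlap, so we also get (iii), and (ii) for $j=n$. Finally $\MM_n\le\frac12\MM_{n+1}$ by \eqref{children}.
\end{proof}

\begin{cor}
$(\E,\F)$ is a strongly local regular Dirichlet form in $L^2(X,\mu)$, with energy measure $\Gamma$.
\end{cor}
\begin{proof}
By Proposition \ref{prop Morrey}(i), a Cauchy sequence for $\E+\|\cdot\|^2$ converges uniformly. Its derivatives converge in $L^2(\sigma\,ds)$, so the form is closed. The space $\F\subset C(X)$ is dense in $C(X)$, since $I_n\av u_n\to u$ uniformly for continuous $u$. The remaining properties follow from the chain and product rules on segments.
\end{proof}

\section{Kernel upper and lower bounds}\label{sec kernel}
For accretive $A$ the form $\fa$ is closed and sectorial, and $L_A^*=L_{\ov A}$.

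\begin{teo}\label{teo kernel}
Let $A$ be accretive. Then $e^{-tL_A}$ has a continuous kernel $p(t,z,w)$ with respect to $\mu$, and $|p|$ satisfies the upper bound in \eqref{HK} for $0<t\le1$. If $A$ is real, the lower bound holds as well.
\end{teo}
\begin{proof}
We write $L=L_A$ and $\rho=\Psi^{-1}(t)$.

\smallskip
\emph{Upper bound.} Fix $w\in X$, $n\ge0$ and $0<\delta\le1$. Let $\psi=I_nf$ with $f(x)=\delta\,d_n(x,\pi_nw)/r_n$, and set $\E^{(n)}(u)=\E(u)+t_n^{-1}\|u\|^2$. By \eqref{interp} and Proposition \ref{prop Morrey}(ii), $\int|u|^2d\Gamma(\psi)\le C\delta^2\E^{(n)}(u)$. Hence
\[
\big|\fa(e^{-\psi}u,e^\psi v)-\fa(u,v)\big|\le C\delta\,\E^{(n)}(u)^{1/2}\E^{(n)}(v)^{1/2}.
\]
We fix $\delta$ so small that the form of $e^\psi Le^{-\psi}+t_n^{-1}$ is bounded and coercive with respect to $\E^{(n)}$, uniformly in $n$ and $w$. Its semigroup $U_t=e^{-t/t_n}e^\psi e^{-tL}e^{-\psi}$ is then analytic, and
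\[
\|U_tg\|^2+t\,\E(U_tg)\le C\|g\|^2 .
\]
By Proposition \ref{prop Morrey}(i), the functional $g\mapsto U_tg(z)$ has norm at most $CV(z,\rho)^{-1/2}$ and depends continuously on $z$. The same is true for $U_t^*$. Thus $U_t=U_{t/2}U_{t/2}$ has a continuous kernel bounded by $CV(z,\rho)^{-1/2}V(w,\rho)^{-1/2}$. By \eqref{distance}, $\psi(z)-\psi(w)\ge\delta d(z,w)/r_n-C$. Therefore
\[
|p(t,z,w)|\le\frac C{V(z,\rho)^{1/2}V(w,\rho)^{1/2}}\exp\Big(\frac t{\Psi(r_n)}-\frac{\delta\,d(z,w)}{r_n}\Big).
\]
The infimum over $n$ gives the upper bound. The values $s>1$ in the definition of $\Phi$ affect only the constant, because $X$ is bounded.

\smallskip
\emph{Lower bound near the diagonal.} Let $A$ be real. Then $p$ is symmetric and nonnegative, and $\int p(t,z,\cdot)\,d\mu=1$ because $L1=0$. We have $\Phi(r,t)\ge r/\rho-1$. So, by the upper bound and the doubling property, at least half of the mass of $p(t/2,z,\cdot)$ lies in $B(z,C\rho)$. The Cauchy--Schwarz inequality yields
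\[
p(t,z,z)=\|p(t/2,z,\cdot)\|^2\ge\frac1{CV(z,\rho)} .
\]
By analyticity, $\E(p(t,z,\cdot))\le Ct^{-1}\|p(t/2,z,\cdot)\|^2\le Ct^{-1}V(z,\rho)^{-1}$. For $d(z,w)\le\ell^{-k}\rho$, Proposition \ref{prop Morrey}(i), \eqref{volume} and \eqref{children} now give
\[
|p(t,z,z)-p(t,z,w)|\le C\,2^{-k/2}V(z,\rho)^{-1}.
\]
Hence there is $\delta_0>0$ such that $p(t,z,w)\ge(CV(z,\rho))^{-1}$ whenever $d(z,w)\le3\delta_0\rho$.

\smallskip
\emph{Lower bound off the diagonal.} Let $\rho_k=\Psi^{-1}(t/k)$. Since $k\rho_k\ge k^{1/2}\rho$, there is a least integer $k\ge1$ with $d(z,w)\le\delta_0k\rho_k$. Divide a geodesic from $z$ to $w$ into $k$ equal parts. In the semigroup law, restrict the integrations to the balls of radius $\delta_0\rho_k$ about the division points. This gives
\[
p(t,z,w)\ge C^{-k}V(z,\rho_k)^{-1}\ge C^{-k}V(z,\rho)^{-1}.
\]
If $k\ge2$, the choice $s=\rho_{k-1}$ shows that $k-1\le\Phi(2d(z,w)/\delta_0,t)$. We conclude by exchanging $z$ and $w$ and taking the geometric mean of the two estimates.
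\end{proof}

\section{Square function estimates}\label{sec square}
Let $A$ be accretive. By Proposition \ref{prop Morrey}, $(\NN_n,\E)$ is a Hilbert space. By the Lax--Milgram lemma, each $u\in\F$ determines a unique $H_n^Au\in u+\NN_n$ such that
\[
\fa(H_n^Au,\varphi)=0\qquad\text{for all }\varphi\in\NN_n ,
\]
and $H_n^Au$ depends continuously on $A$ in the supremum norm. We set $D_n^A=H_{n+1}^A-H_n^A$, and we omit the superscript when $A=1$. Testing with $\varphi=H_n^Au-I_n\av u_n$ and using \eqref{interp}, we get
\begin{equation}\label{Cea}
\E(H_n^Au)\le C\,\MM_n(u).
\end{equation}

\begin{prop}\label{prop necessary}
If $\F\subset D(L_A^{1/2})$, there is a constant $K$ such that
\begin{equation}\label{square}
\sum_{n\ge0}\E(D_n^Au)\le K\big(\E(u)+\|u\|^2\big),\qquad u\in\F .
\end{equation}
\end{prop}
\begin{proof}
Let $u\in D(L_A)$ and $v=u-H_n^Au$. Then $\fa(v,v)=(L_Au,v)$, so Proposition \ref{prop Morrey}(iii) gives
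\begin{equation}\label{Jackson}
\E(u-H_n^Au)\le Ct_n\|L_Au\|^2 .
\end{equation}
Write $u=\sum_ju_j$ as in Lemma \ref{lem LP}. We apply \eqref{Jackson} to $u_j$ if $j\le n$. If $j>n$, we apply \eqref{Cea} and Proposition \ref{prop Morrey}(ii). In both cases $\E(D_n^Au_j)\le C2^{-|n-j|}\alpha_j^2$. By Young's inequality for convolutions,
\[
\sum_n\E(D_n^Au)\le C\sum_j\alpha_j^2\le C\|(1+L_A)^{1/2}u\|^2 .
\]
By the closed graph theorem, the right hand side is at most a multiple of $\E(u)+\|u\|^2$. Since $D(L_A)$ is dense in $\F$, the estimate extends to $\F$ by Fatou's lemma.
\end{proof}

The same operators give a positive result for regular coefficients. Its Euclidean counterpart is due to McIntosh \cite{Mc85}.

\begin{prop}\label{prop Holder}
If $A$ is accretive and H\"older continuous, then $D(L_A^{1/2})=\F$.
\end{prop}
\begin{proof}
Let $\nu$ be the H\"older exponent of $A$ and let $\phi=I_n\av{1/A}_n$. Then $|A\phi-1|\le Cr_n^\nu$ and $|\partial\av{1/A}_n|\le Cr_n^\nu$. For $u\in D(L_A)$ and $v=u-H_nu$ we have
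\[
\E(v)=\E(u,v)=(L_Au,\ov\phi v)+\int\sigma u'\big((1-A\phi)\ov{v'}-A\phi'\ov v\big)\,ds .
\]
By \eqref{interp} and Proposition \ref{prop Morrey}(iii), it follows that
\[
\E(u-H_nu)\le C\big(t_n\|L_Au\|^2+r_n^{2\nu}\E(u)\big).
\]
Using this in place of \eqref{Jackson}, we find $\E(D_nu_j)\le C2^{-\nu|n-j|}\alpha_j^2$, and also $\E(H_0u_j)\le C2^{-j}\alpha_j^2$. Since $\bigcap_n\NN_n=\{0\}$, orthogonality gives
\[
\E(u)=\E(H_0u)+\sum_n\E(D_nu)\le C\|(1+L_A)^{1/2}u\|^2 .
\]
As $D(L_A)$ is a core for the square root, $D(L_A^{1/2})\subset\F$. The other inclusion follows from Lemma \ref{lem dual}.
\end{proof}

\section{Failure of the square root property}\label{sec main}
We first transfer Proposition \ref{prop large} to $X$. For real $a\in C(X)$ we set
\[
\fs_a(u,v)=\int a\,d\Gamma(u,v),\qquad P_a(u)=\sum_{n\ge0}\fs_a(H_nu,D_nu).
\]
The cell $X_M=X(e_M)$ is attached to the rest of $X$ only at $o_M$. Let $v_M\in\F$ be the function of Proposition \ref{prop large} on $X_M$, extended by zero and normalized so that $\E(v_M)=1$. Since $v_M\in\NN_{n_M}$, we have $\|v_M\|\le C$ and $H_nv_M=0$ for $n\le n_M$.

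A function of least energy is affine on the last edges of $\mathsf T_M$ and constant on the parts hanging from them. Hence $H_{n_M+n}$ acts on $v_M$ as the operator $H_n$ of $\mathsf T_M$ for $0\le n\le N_M$, and $H_nv_M=v_M$ for $n\ge n_M+N_M$. In particular $v_M=\sum_nD_nv_M$ is a finite orthogonal sum.

On each last edge of $\mathsf T_M$, multiply the value of the multiplier by the tent function of height one which vanishes at the endpoints. Compose with $\pi_{n_M+N_M}$ and extend by zero outside $X_M$. This gives a real $a_M\in C(X)$. The derivatives of the functions $H_nv_M$ are constant on those edges, so
\begin{equation}\label{large}
\|a_M\|_\infty\le1,\qquad |P_{a_M}(v_M)|\ge M/2 .
\end{equation}

Let $\mathcal A$ be the set of continuous accretive coefficients. It is open in $C(X)$, so generic properties hold on a dense subset of $\mathcal A$.

\begin{teo}\label{main1}
For a generic $A\in\mathcal A$, neither of the spaces $D(L_A^{1/2})$ and $\F$ contains the other.
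\end{teo}
\begin{proof}
For an integer $K$, let $\mathcal A_K$ be the set of those $A\in\mathcal A$ for which \eqref{square} holds. It is closed in $\mathcal A$. By Proposition \ref{prop necessary} and Lemma \ref{lem dual}, it is enough to show that $\mathcal A_K$ has empty interior.

For $|\zeta|<1$ write $H_n^{1+\zeta a_M}v_M=H_nv_M+w_n(\zeta)$. Then $w_n(\zeta)\in\NN_n$ and
\[
\E(w_n(\zeta),\varphi)+\zeta\,\fs_{a_M}\big(H_nv_M+w_n(\zeta),\varphi\big)=0,\qquad\varphi\in\NN_n .
\]
So $w_n$ is holomorphic and $\E(w_n'(0),\varphi)=-\fs_{a_M}(H_nv_M,\varphi)$ for $\varphi\in\NN_n$, where the prime now denotes the derivative in $\zeta$. Consider the holomorphic function
\[
F(\zeta)=\sum_n\E\big(D_n^{1+\zeta a_M}v_M,\,D_nv_M\big).
\]
The function $D_nv_M$ belongs to $\NN_n$ and is orthogonal to $\NN_{n+1}$. Therefore
\[
F'(0)=\sum_n\E\big(w_{n+1}'(0)-w_n'(0),\,D_nv_M\big)=P_{a_M}(v_M).
\]
Let $0<\eps<1$. By \eqref{large} and Cauchy's estimate, there is $\zeta_M$ with $|\zeta_M|=\eps$ and $|F(\zeta_M)|\ge\eps M/2$. Since $\sum_n\E(D_nv_M)=1$, we obtain
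\begin{equation}\label{blow}
\sum_n\E\big(D_n^{1+\zeta_Ma_M}v_M\big)\ge\eps^2M^2/4 .
\end{equation}

Now let $A\in\mathcal A$ be arbitrary. Define a continuous function $A_M$ by
\[
A_M=A(o_M)(1+\zeta_Ma_M)\ \text{ on }X_M,\qquad A_M=A\ \text{ elsewhere}.
\]
The diameter of $X_M$ tends to zero, so $\limsup_M\|A_M-A\|_\infty\le\eps\|A\|_\infty$. In particular $A_M\in\mathcal A$ if $\eps$ is small and $M$ is large.

We claim that $H_n^{A_M}v_M=H_n^{1+\zeta_Ma_M}v_M$ for all $n$. Both sides vanish for $n\le n_M$. For $n\ge n_M$, the functions of $\NN_n$ vanish at $o_M$, so the problems on $X_M$ and on its complement decouple. The solution is then supported in $X_M$ and depends only on the coefficient there. It does not change when that coefficient is multiplied by a constant, and the claim follows.

By \eqref{blow}, $A_M\notin\mathcal A_K$ for large $M$. Since $\eps$ is arbitrary, $A$ is not an interior point of $\mathcal A_K$.
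\end{proof}

The next theorem involves only self-adjoint Markov generators, all of which satisfy both bounds in \eqref{HK}.

\begin{teo}\label{main2}
For a generic real $a\in C(X)$,
\[
\lim_{\R\ni s\to0}\ \frac1{|s|}\big\|(1+L_{1+sa})^{1/2}-(1+L_1)^{1/2}\big\|_{\F\to L^2}=\infty .
\]
\end{teo}
\begin{proof}
By \eqref{large} and the Banach--Steinhaus theorem, $\sup_M|P_a(v_M)|=\infty$ for a generic $a$. It is thus enough to show that this supremum is finite whenever the quotient stays bounded along a sequence $s\to0$. Constants may depend on that bound.

Let $\Lambda_s=(1+L_{1+sa})^{1/2}$, $\Lambda=\Lambda_0$ and $Y_s=(\Lambda_s-\Lambda)/s$. These operators are defined and symmetric on $\F$, and
\[
\fs_a(u,v)=(Y_su,\Lambda v)+(\Lambda u,Y_sv)+s\,(Y_su,Y_sv).
\]
Taking a weak limit, we obtain a bounded symmetric operator $Y:\F\to L^2$ with
\begin{equation}\label{Sylvester}
\fs_a(u,v)=(Yu,\Lambda v)+(\Lambda u,Yv).
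\end{equation}
By symmetry $\|\Lambda^{-1}Yu\|\le C\|u\|$. By interpolation, $\|\Lambda^{-\nu}Yu\|\le C\|\Lambda^{1-\nu}u\|$ for $0\le\nu\le1$. We fix $\nu\in(0,1)$ such that $\ell^{\beta\nu}<2$.

Set $f_n=D_nv_M$. We claim that
\begin{equation}\label{Bernstein}
\|\Lambda^{1-\nu}f_n\|^2\le Ct_n^{\nu}\,\E(f_n),\qquad \|\Lambda^{1+\nu}f_n\|^2\le Ct_n^{-\nu}\,\E(f_n).
\end{equation}
The first bound follows by interpolation from $\|f_n\|^2\le Ct_n\E(f_n)$ and $\|\Lambda f_n\|^2\le C\E(f_n)$. For the second, let $\Pi_j$, $j\ge0$, be the spectral projection of $\Lambda^2$ for the interval $[t_j^{-1},t_{j+1}^{-1})$. Let $j>n$ and $g=\Pi_jf_n$, so that $\E(g)\simeq\|\Lambda g\|^2\ge t_j^{-1}\|g\|^2$. Since $f_n$ is orthogonal to $\NN_{n+1}$, \eqref{Cea} and Proposition \ref{prop Morrey}(ii) give
\[
\E(g)=\E(f_n,g)=\E(f_n,H_{n+1}g)\le C\,2^{(n-j)/2}\,\E(f_n)^{1/2}\E(g)^{1/2}.
\]
Thus $\|\Lambda\Pi_jf_n\|^2\le C2^{n-j}\E(f_n)$ for $j>n$. The second bound follows from $\|\Lambda^{1+\nu}f_n\|^2\le\sum_jt_{j+1}^{-\nu}\|\Lambda\Pi_jf_n\|^2$ and the choice of $\nu$.

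Let $y_{kn}=(Yf_k,\Lambda f_n)=(\Lambda^{-\nu}Yf_k,\Lambda^{1+\nu}f_n)$. By \eqref{Bernstein},
\[
\sum_{k\ge n}|y_{kn}|\le C\sum_{k\ge n}(t_k/t_n)^{\nu/2}\,\E(f_k)^{1/2}\E(f_n)^{1/2}\le C ,
\]
where the sums run over both indices. Finally, by \eqref{Sylvester},
\[
P_a(v_M)=\sum_{k<n}\big(y_{kn}+\ov{y_{nk}}\big)=(Yv_M,\Lambda v_M)-\sum_{k\ge n}y_{kn}+\sum_{k>n}\ov{y_{kn}},
\]
and the right hand side is bounded independently of $M$.
\end{proof}

\medskip
Choosing the set $\mathcal I$, we obtain the result announced in the Introduction.

\begin{teo}\label{final}
Let $\beta>2$ and $\Psi(r)=r^\beta$. There are a compact geodesic space $(X,d)$, a doubling measure $\mu$ on it, and a strongly local regular Dirichlet form $(\E,\F)$ in $L^2(X,\mu)$ with the following properties.
\begin{itemize}
\item[(i)] For $0<t\le1$, the kernel of $e^{-tL_A}$ satisfies \eqref{HK} for every real accretive $A$. Its modulus satisfies the upper bound for every accretive $A$.
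\item[(ii)] The square root property \eqref{Kato} holds for every H\"older continuous accretive $A$. Both inclusions in \eqref{Kato} fail for a generic continuous accretive $A$, in particular for some $A$ arbitrarily close to $1$.
\item[(iii)] Estimate \eqref{Lip} fails for real continuous coefficients, in every neighbourhood of $1$ and with any constant.
\end{itemize}
Moreover, let $\omega:(0,1]\to[1,\infty)$ satisfy $\omega(r)\to\infty$ as $r\to0$. Then there is a space with the same properties for a scaling $\Psi$ such that
\[
r^2/\omega(r)\le\Psi(r)\le r^2,\qquad 0<r\le1 .
\]
\end{teo}
\begin{proof}
Properties (i)--(iii) are Theorem \ref{teo kernel}, Proposition \ref{prop Holder} and Theorems \ref{main1} and \ref{main2}. For the first statement take $\mathcal I=\{0,1,2,\dots\}$. In general, for $r_{n+1}\le r\le r_n$,
\[
1\le r^2/\Psi(r)\le\ell^{(\beta-2)\,\#(\mathcal I\cap[0,n])}.
\]
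For the second statement, let $\mathcal I$ be a union of intervals of lengths $1,2,3,\dots$, placed so far out that the right hand side never exceeds $\omega(r)$.
\end{proof}

\begin{os}
For the generic coefficients in (ii), the Riesz transform $\nabla(1+L_A)^{-1/2}$ is not bounded from $L^2(X,\mu)$ to $L^2(\sigma\,ds)$. Moreover $D(L_A^{1/2})$ is the space of initial data with maximal $L^2$-regularity, by the quadratic estimates of \cite{Mc86}. Hence there is a datum $u$ of finite energy for which $\int_0^1\|\partial_te^{-tL_A}u\|^2dt=\infty$.
\end{os}

\section{Appendix}
We prove two standard facts used above. Let $A$ be accretive and $T=1+L_A$, so that $D(T^{1/2})=D(L_A^{1/2})$. The operator $T$ is invertible and comes from a closed sectorial form. Hence $\|Te^{-tT}\|\le C/t$, and McIntosh's quadratic estimate \cite{Mc86} gives
\begin{equation}\label{quadratic}
\int_0^\infty\|Te^{-tT}u\|^2\,dt\le C\|T^{1/2}u\|^2,\qquad u\in D(T^{1/2}).
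\end{equation}

\begin{lem}\label{lem LP}
Every $u\in D(L_A)$ is the sum of a series $\sum_{j\ge0}u_j$, convergent in $D(L_A)$, such that
\[
t_j^{-1}\|u_j\|^2+\E(u_j)+t_j\|L_Au_j\|^2\le C\alpha_j^2,\qquad \sum_j\alpha_j^2\le C\|T^{1/2}u\|^2
\]
for suitable numbers $\alpha_j\ge0$.
\end{lem}
\begin{proof}
Let $u_0=e^{-T}u$ and $\alpha_0=\|u\|$. For $j\ge1$ let
\[
u_j=\int_{t_j}^{t_{j-1}}Te^{-tT}u\,dt,\qquad \alpha_j^2=\int_{t_j/2}^{t_{j-1}}\|Te^{-tT}u\|^2dt .
\]
The partial sums are $e^{-t_jT}u$, and the bound on $\sum\alpha_j^2$ follows from \eqref{quadratic}. Since $t_{j-1}\simeq t_j$, the Cauchy--Schwarz inequality gives $\|u_j\|^2\le Ct_j\alpha_j^2$. Writing $T^2e^{-tT}=(Te^{-tT/2})^2$, we get in the same way $\|Tu_j\|^2\le Ct_j^{-1}\alpha_j^2$. Finally $\|L_Au_j\|\le\|Tu_j\|$ and $\E(u_j)\le C\|Tu_j\|\,\|u_j\|$.
\end{proof}

The second fact is the duality argument of Kato and Lions \cite{Kato,Lions}.

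\begin{lem}\label{lem dual}
If $D(L_A^{1/2})\subset\F$, then $\F\subset D(L_A^{1/2})$.
\end{lem}
\begin{proof}
Complex conjugation intertwines $T$ and $T^*$. Hence $D((T^*)^{1/2})\subset\F$, and this inclusion is continuous by the closed graph theorem. For $u\in D(T)$ and $v\in D((T^*)^{1/2})$ we then have
\[
\big|\big(T^{1/2}u,(T^*)^{1/2}v\big)\big|=|\fa(u,v)+(u,v)|\le C\big(\E(u)+\|u\|^2\big)^{1/2}\|(T^*)^{1/2}v\| .
\]
Since $(T^*)^{1/2}$ is onto, $\|T^{1/2}u\|^2\le C(\E(u)+\|u\|^2)$. The claim follows because $D(T)$ is dense in $\F$ and $T^{1/2}$ is closed.
\end{proof}

\end{document}
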